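\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{tikz}

\title{On Monotone Reductions under Knot Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DY}{$\Delta Y$}
\newcommand{\YD}{$Y\!\Delta$}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}
\maketitle

\begin{abstract}
Two graphs are knot equivalent if they are related by the unsigned Reidemeister moves. For curves on a surface, the corresponding moves can always reach a smallest representative without increasing the number of crossings. We show that this fails for graphs: there is a graph with $51$ edges that is knot equivalent to a smaller graph, but cannot be made smaller without first being made larger. All but one of its edges lie in bicycles, and this is best possible. Indeed, if every edge of a connected graph lies in a bicycle and the graph cannot be simplified monotonically, then up to \DY{} exchanges it is the unique smallest graph in its class. We deduce that almost every graph is smallest in its class, and that Las Vergnas' conjecture holds for every minor-closed class of knot graphs. Whether monotone simplification can fail for a graph equivalent to an edgeless graph remains open.
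\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the following question about \emph{knot equivalence}, the relation on graphs generated by the unsigned Reidemeister moves and studied by Noble and Welsh~\cite{NW}. (The moves, and other terms used here, are defined in Section~\ref{sec:background}.)

\begin{question}\label{q:main}
Can every graph be transformed into a smallest graph in its knot equivalence class by moves that never increase the number of edges?
\end{question}

The special case of \emph{knot graphs}, which are the graphs equivalent to an edgeless graph, is recorded as open by Noble and Royle~\cite{NR}. Their proof of a conjecture of Las Vergnas~\cite{LV} for \DY-reducible graphs is an induction along a monotone sequence of moves, so it depends on such a sequence being available.

There is good reason to expect a positive answer. Every \DY-reducible graph can be reduced monotonically~\cite{NW,NR}. Hass and Scott~\cite{HS} and de Graaf and Schrijver~\cite{dGS} proved the analogous statement for curves on a surface. Its counterpart for Coxeter groups holds both for words~\cite{Tits} and for conjugacy classes~\cite{GP,Marquis}. For graphs, however, few obstructions to knot equivalence are known. The sum of the bicycle dimension and the number of components is an invariant~\cite{NW}. So is the parity of the number of edges lying in bicycles, which shows that $K_6$ is not a knot graph; this is the version given in~\cite{NR} of an unpublished argument of Archdeacon, Robertson, Seymour, Thomas and Vertigan.

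\begin{definition}
The \emph{family} $\cF(G)$ of a graph $G$ consists of the graphs obtainable from $G$ by \DY{} and \YD{} exchanges. We call $G$ \emph{reduced} if no member of $\cF(G)$ admits a move that decreases the number of edges, and \emph{minimal} if no graph knot equivalent to $G$ has fewer edges.
\end{definition}

Question~\ref{q:main} asks whether every reduced graph is minimal. Our main result is that the answer is no.

\begin{theorem}\label{thm:main}
For every $k\geq 1$ there is a simple $2$-connected reduced graph $G_k$ with $35k+16$ edges that is knot equivalent to a graph with $33k+16$ edges. All but one of the edges of $G_1$ are of bicycle type.
\end{theorem}

The one exceptional edge cannot be avoided.

\begin{theorem}\label{thm:bicycle}
Let $G$ be a connected reduced graph with at least one edge, in which every edge is of bicycle type. Then every graph knot equivalent to $G$ can be turned into a member of $\cF(G)$ by deleting and contracting edges. In particular, $G$ is minimal, and the minimal graphs equivalent to $G$ are exactly the members of $\cF(G)$.
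\end{theorem}

We give two applications of Theorem~\ref{thm:bicycle}. The first, Corollary~\ref{cor:LV}, shows that the theorem of Noble and Royle holds for every minor-closed class of knot graphs, with no assumption about monotone reductions. The second reaches graphs that have no non-empty bicycles at all.

\begin{theorem}\label{thm:random}
The proportion of simple graphs on $\{1,\ldots,n\}$ that are minimal tends to $1$ as $n\to\infty$. In particular, almost no graph is a knot graph.
\end{theorem}

We do not settle the special case of Question~\ref{q:main} for knot graphs. Remark~\ref{rem:open} explains what is left.

Several of our tools are adapted from elsewhere. The invariant behind Theorem~\ref{thm:bicycle} is modelled on Manturov's parity bracket for free knots~\cite{Manturov}, which Ilyutko and Manturov~\cite{IM} extended to graph-links. Their bracket uses a parity with two values, so that the three crossings of a triangle are never all odd. To deal with graphs that admit exchanges, we use weights in a large field, as in the solution of the Yang--Baxter equation in the nil-Coxeter algebra~\cite{FS} and Billey's formula~\cite{Billey}. The count used for Theorem~\ref{thm:random} is a graph analogue of Turaev's cobracket~\cite{Turaev}. The device of creating two edges and carrying one of them round a cylinder, which we use for Theorem~\ref{thm:main}, appears for electrical networks in~\cite{LP}.

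\section{Background}\label{sec:background}

Graphs are finite, and loops and parallel edges are allowed. We write $G\setminus e$ and $G/e$ for deletion and contraction, and $G+e$ for the result of adding an edge. None of these operations discards isolated vertices.

A set of edges is a \emph{cycle} if it meets every vertex an even number of times, and a \emph{cocycle} if it is the set of edges leaving some set of vertices. A \emph{bicycle} is a set that is both. The bicycles form a vector space over $\F_2$, whose dimension is denoted by $b(G)$. An edge is of \emph{bicycle type} if some bicycle contains it.

Let $x$, $y$, $z$ be distinct vertices joined by edges $e=yz$, $f=xz$ and $g=xy$. A \emph{\DY{} exchange} replaces this triangle by a star, consisting of a new vertex $w$ and edges $e'=wx$, $f'=wy$ and $g'=wz$. We keep this notation throughout. The inverse is a \emph{\YD{} exchange}, and an \emph{exchange} is either of the two. Graphs $G$ and $H$ are \emph{knot equivalent}, written $G\sim H$, if up to isomorphism they are linked by the following moves and their inverses.
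\begin{enumerate}[label=(K\arabic*),itemsep=0.25pt]
\item Contraction of a bridge.
\item Deletion of a loop.
\item Deletion of two parallel edges.
\item Contraction of both edges at a vertex of degree two whose neighbours are distinct.
\item A \DY{} exchange.
\end{enumerate}
The class of $G$ is denoted by $[G]$. A graph is reduced exactly when every member of its family is simple and bridgeless and has no vertex of degree two.

We need two elementary facts about exchanges. The first is also used in~\cite{NR}.

\begin{lemma}\label{lem:2conn}
An exchange applied to a simple $2$-connected graph $G$ of minimum degree at least three produces a loopless $2$-connected graph.
\end{lemma}

\begin{proof}
A path through the centre of the star can be rerouted along an edge of the triangle, and conversely. So no vertex of $G$ becomes a cut vertex. Suppose that the new vertex $w$ of a \DY{} exchange is a cut vertex. Then some component of $G\setminus\{e,f,g\}$ contains exactly one of $x$, $y$, $z$, say $x$. It contains another vertex, because $x$ has degree at least three. Hence $x$ is a cut vertex of $G$, a contradiction.
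\end{proof}

\begin{lemma}\label{lem:slide}
If $v$ has degree four in $G$ and has distinct neighbours $p,q,r,s$, then $G+pq$ and $G+rs$ belong to the same family.
\end{lemma}

\begin{proof}
Replace the triangle $vpq$ by a star with centre $w$. The neighbours of $v$ are now $w,r,s$. Perform a \YD{} exchange at $v$ and rename $w$ as $v$.
\end{proof}

We say that the edge $pq$ \emph{slides across $v$} to $rs$.

\section{Harmonic functions}\label{sec:harmonic}

Let $\phi$ be a function from $V(G)$ to a vector space over $\F_2$. The \emph{label} of an edge $e=uv$ is $\phi_e=\phi(u)+\phi(v)$. Thus loops have label zero and parallel edges have equal labels. The \emph{excess} at a vertex is the sum of the labels of the edges incident with it, and $\phi$ is \emph{harmonic} if every excess is zero.

The bicycles of $G$ are exactly the sets $\{e:\phi_e=1\}$ with $\phi:V(G)\to\F_2$ harmonic. Fix an infinite field $\F$ of characteristic two. Suppose that every edge of $G$ is of bicycle type, and take $\F_2$-valued harmonic functions whose bicycles cover $E(G)$. Combining them with coefficients in $\F$ that are linearly independent over $\F_2$ gives a harmonic function $V(G)\to\F$ with no zero label.

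\begin{lemma}\label{lem:labels}
Let $H$ be obtained from $G$ by a \DY{} exchange. Every function $\phi$ on $V(G)$ has a unique extension to $V(H)$ with excess zero at $w$. It satisfies $\phi_{e'}=\phi_e$, $\phi_{f'}=\phi_f$ and $\phi_{g'}=\phi_g$, and each vertex of $G$ has the same excess in $G$ and $H$.
\end{lemma}

\begin{proof}
The excess at $w$ vanishes if and only if $\phi(w)=\phi(x)+\phi(y)+\phi(z)$. In that case $\phi_{e'}=\phi(y)+\phi(z)=\phi_e=\phi_f+\phi_g$, so the excess at $x$ is unchanged. The same holds at $y$ and $z$.
\end{proof}

\section{Main result}\label{sec:main}

In this section we construct the graphs $G_k$ and prove Theorem~\ref{thm:main}.

Start with a copy of $K_{4,4}$ with parts $\{h_1,\ldots,h_4\}$ and $\{u_1,\ldots,u_4\}$. A \emph{gate} has thirteen new vertices, $m$ and $a_i,b_i,v_i$ for $1\leq i\leq4$, with indices read modulo four. It has $32$ \emph{plain} edges, which for each $i$ join
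\[
v_i \text{ to } a_i,a_{i+1},b_i,b_{i+1};\qquad
a_i \text{ to } m,h_1;\qquad
b_i \text{ to } h_2,h_3.
\]
It also has three \emph{special} edges, $b_1b_2$, $b_3b_4$ and $mv_2$; see Figure~\ref{fig:gate}. The graph $G_k$ consists of the $K_{4,4}$, whose edges we also call plain, and $k$ gates.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.1,
 vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5mm}]
\node[vx] (m) at (0,0) {$m$};
\foreach \i/\t in {1/135,2/225,3/315,4/45}{
  \node[vx] (a\i) at (\t:1.6) {$a_\i$};
  \node[vx] (b\i) at (\t:3.25) {$b_\i$};
  \draw (m)--(a\i);}
\foreach \i/\j/\t in {1/2/180,2/3/270,3/4/0,4/1/90}{
  \node[vx] (v\i) at (\t:2.3) {$v_\i$};
  \draw (a\i)--(v\i)--(a\j);
  \draw (b\i)--(v\i)--(b\j);}
\node[vx,fill=gray!30] (p) at (-1.13,0) {$h_1$};
\node[vx,fill=gray!30] (q) at (1.13,0) {$h_1$};
\draw (a1)--(p)--(a2);
\draw (a3)--(q)--(a4);
\draw[very thick,dashed] (m)--(v2);
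\draw[very thick,dashed] (b1) to[bend right=40] (b2);
\draw[very thick,dashed] (b3) to[bend right=40] (b4);
\end{tikzpicture}
\end{center}
\caption{A gate, with its special edges dashed. The vertex $h_1$ is drawn twice, and the edges joining each $b_i$ to $h_2$ and $h_3$ are omitted.}
\label{fig:gate}
\end{figure}

Clearly $G_k$ is simple and has $35k+16$ edges. In each gate, the vertices $a_i,b_i,v_i$ lie on two $8$-cycles with four vertices in common, and each of $m,h_1,h_2,h_3$ has four neighbours on these cycles. It follows that $G_k$ is $2$-connected.

The idea is that $b_1b_2$ could slide across $v_1$, $m$ and $v_3$ and cancel $b_3b_4$, if the edge $mv_2$ were not in the way. That edge can travel round the gate, but it obstructs the route wherever it goes. It can be moved to a harmless position only with the help of two extra edges.

\begin{proposition}\label{prop:smaller}
The graph $G_k$ is knot equivalent to a graph with $33k+16$ edges.
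\end{proposition}

\begin{proof}
We show that the three special edges of any one gate can be replaced by the single edge $a_2b_2$. Put
\[
s_1=h_1v_1,\quad s_2=mv_2,\quad s_3=h_1v_3,\quad s_4=mv_4,\qquad t_i=a_ib_i.
\]
Each of $a_i$, $v_i$ and $m$ is incident with exactly four plain edges. By Lemma~\ref{lem:slide}, we may slide between $s_{i-1}$ and $s_i$ across $a_i$, and between $t_i$ and $t_{i+1}$ across $v_i$, whenever the vertex being crossed is incident with plain edges only.

Add two copies of $t_2$. Slide one of them across $v_1$, $v_4$ and $v_3$ in turn, so that it becomes $t_3$. Apart from $b_1b_2$ and $b_3b_4$, the edges of the gate that are not plain are now $s_2,t_2,t_3$. Continue as follows.
\begin{enumerate}[itemsep=0.25pt]
\item Replace the triangle $a_3b_3v_2$ by a star with centre $w$. The neighbours of $v_2$ are now $a_2,b_2,m,w$.
\item Slide $t_2=a_2b_2$ across $v_2$ to $mw$. Now $a_2$ has degree four.
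\item Slide $s_2$ across $a_2$ to $s_1$. The neighbours of $v_2$ are now $a_2,b_2,w$.
\item Perform a \YD{} exchange at $v_2$. This restores $t_2$ and leaves $w$ adjacent to $a_2,a_3,b_2,b_3,m$. Rename $w$ as $v_2$.
\end{enumerate}
The net effect is to replace $s_2,t_2,t_3$ by $s_1,s_2,t_2$. Slide $s_1$ across $a_1$, $a_4$ and $a_3$, so that it becomes a second copy of $s_2$, and delete both copies.

The vertices $v_1$, $m$ and $v_3$ now all have degree four. Sliding across them in turn takes $b_1b_2$ to $a_1a_2$, then to $a_3a_4$, and then to $b_3b_4$. Deleting the two copies of $b_3b_4$ leaves the plain edges and $t_2$.
\end{proof}

To see that the two extra edges are needed, we must control the whole family of $G_k$. We do this with a function whose labels are all different, and whose excess is non-zero only at vertices that no exchange can remove.

\begin{proposition}\label{prop:reduced}
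The graph $G_k$ is reduced.
\end{proposition}

\begin{proof}
Take the vector space over $\F_2$ with a basis consisting of symbols $H_1,\ldots,H_4$, $U_1,\ldots,U_4$, and a separate set of symbols $A,A',B,B',M,\zeta,\zeta'$ for each gate. Call $A,A',B,B',U_j$ \emph{left} symbols and $M,H_j$ \emph{right} symbols. Let $W$ be the span of all the symbols $\zeta,\zeta'$. Put $\phi(h_j)=H_j$ and $\phi(u_j)=U_j$. In each gate write $\gamma=\zeta+\zeta'$ and put
\begin{align*}
\phi(a_1)&=A, & \phi(a_2)&=A+\zeta, & \phi(a_3)&=A', & \phi(a_4)&=A'+\zeta',\\
\phi(b_1)&=B, & \phi(b_2)&=B+\zeta, & \phi(b_3)&=B', & \phi(b_4)&=B'+\zeta',
\end{align*}
\[
\phi(m)=M+\gamma,\qquad \phi(v_2)=\phi(v_4)=M,\qquad \phi(v_1)=\phi(v_3)=H_1+\gamma.
\]

\textbf{Labels.}
The special edges have labels $\zeta$, $\zeta'$ and $\gamma$. The label of a plain edge is the sum of one left symbol, one right symbol and an element of $W$. We compare the plain edges having a given pair of symbols.

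For $A$ together with either $M$ or $H_1$ there are four edges. The two at $a_1$ have $W$-parts $0$ and $\gamma$, and the two at $a_2$ have $W$-parts $\zeta$ and $\zeta'$. For $B$ together with any one of $M,H_1,H_2,H_3$ there are two edges, one at $b_1$ and one at $b_2$, and their labels differ by $\zeta$. The symbols $A'$ and $B'$ behave in the same way, with $\zeta$ and $\zeta'$ interchanged. Each pair $U_i,H_j$ occurs once. Therefore all the labels are distinct and non-zero.

\textbf{Excesses.}
The excess at $a_i$ is $(M+\gamma)+H_1+M+(H_1+\gamma)=0$. The excesses at $v_1$, $v_3$ and $m$ are $\zeta+\zeta$, $\zeta'+\zeta'$ and $\zeta+\zeta'+\gamma$, which are also zero. Call all the other vertices \emph{anchors}. Modulo $W$ their excesses are
\begin{align*}
v_2,v_4&:\ A+A'+B+B', & h_j&:\ U_1+U_2+U_3+U_4,\\
b_i&:\ M+H_1+H_2+H_3, & u_j&:\ H_1+H_2+H_3+H_4.
\end{align*}
Each involves four left symbols or four right symbols, whereas a label involves at most one of each kind. So the excess at an anchor is not a sum of three or fewer labels.

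\textbf{Exchanges.}
Call a graph \emph{good} if it is $2$-connected, contains all the anchors, and carries a function that has the same multiset of labels as $\phi$, the same excess as $\phi$ at each anchor, and excess zero elsewhere. Thus $G_k$ is good.

A good graph is bridgeless, and it is simple because its labels are distinct and non-zero. Each anchor has degree at least four. No other vertex has degree two, since its two edges would have equal labels. So none of (K1)--(K4) applies to a good graph. Moreover, a \YD{} exchange cannot remove an anchor, so it removes a vertex of excess zero. Lemmas~\ref{lem:2conn} and~\ref{lem:labels} now show that every exchange takes a good graph to a good graph. Hence every member of $\cF(G_k)$ is good, and $G_k$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:smaller} and~\ref{prop:reduced}, only the statement about bicycles in $G_1$ remains. The plain edges form a cycle. They also form the cocycle determined by the vertices $a_i,b_i,u_i$, so they are all of bicycle type.

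Let $\psi$ be the indicator function of
\[
\{a_1,a_3,b_1,b_3,v_1,v_3,h_1,h_4\}.
\]
The plain edges contribute $1$ to the excess at each $b_i$ and $0$ at every other vertex. The edges $b_1b_2$ and $b_3b_4$ have label $1$, and $mv_2$ has label $0$. So $\psi$ is harmonic, and $b_1b_2$ and $b_3b_4$ are of bicycle type.

Finally, the cocycle determined by $\{v_1,\ldots,v_4\}$ consists of $mv_2$ and two $8$-cycles. A bicycle has even intersection with every cycle and every cocycle, so it cannot contain $mv_2$.
\end{proof}

\section{Graphs in which every edge is of bicycle type}\label{sec:bicycle}

Call a family \emph{admissible} if it is the family of a connected reduced graph with at least one edge. The members of such a family are connected and simple, and have minimum degree at least three.

A \emph{state} of a graph $G$ is a partition $(C,D,K)$ of $E(G)$ into \emph{contracted}, \emph{deleted} and \emph{kept} edges, in which $C$ is a forest. For an admissible family $\cF$ and a harmonic function $\phi:V(G)\to\F$, define
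\[
\langle G,\phi\rangle_{\cF}=\sum_{\substack{\text{states }(C,D,K)\\ G/C\setminus D\,\in\,\cF}}\ \prod_{e\in K}\phi_e ,
\]
where membership of $\cF$ is up to isomorphism.

\begin{proposition}\label{prop:bracket}
If $G\sim H$ and $\phi:V(G)\to\F$ is harmonic, then there is a harmonic function $\phi':V(H)\to\F$ such that $\langle G,\phi\rangle_{\cF}=\langle H,\phi'\rangle_{\cF}$ for every admissible family $\cF$.
\end{proposition}

\begin{proof}
Let $H$ be obtained from $G$ by one of (K1)--(K5). It suffices to give a bijection between the harmonic functions on $G$ and on $H$ that preserves all the sums.

\textbf{Move (K1).}
Let $e$ be the bridge. For any function, the excesses on one side of $e$ add up to the label of $e$. Hence a harmonic function on $G$ agrees on the ends of $e$ and induces a harmonic function on $G/e$, and every harmonic function on $G/e$ arises in this way. A state keeping $e$ has weight zero, and a state deleting $e$ gives a disconnected graph. The states contracting $e$ correspond to the states of $H$.

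\textbf{Move (K2).}
The harmonic functions are unchanged. A loop cannot be contracted and has label zero, so only the states deleting it contribute.

\textbf{Move (K3).}
The two edges have the same label, so the harmonic functions are again unchanged. The states treating these edges differently cancel in pairs. No state contracts both, and keeping both gives a graph that is not simple. The states deleting both correspond to the states of $H$.

\textbf{Move (K4).}
Let the edges be $vx$ and $vy$. The excess at $v$ is zero exactly when $\phi(x)=\phi(y)$, and then the two edges have the same label. So a harmonic function on $G$ induces one on $H$. Conversely, given a harmonic function on $H$, there is a unique value of $\phi(v)$ making the excess at $x$ zero, and the excess at $y$ is then zero too.

The states that keep or delete each of the two edges leave $v$ with degree at most two, so they do not contribute. Those contracting exactly one of the two cancel in pairs, on interchanging the roles of the edges. Those contracting both correspond to the states of $H$.

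\textbf{Move (K5).}
Use the bijection of Lemma~\ref{lem:labels}, and fix the treatment of all edges outside the triangle and the star.

Suppose first that all three edges are kept. On both sides they contribute the factor $\phi_e\phi_f\phi_g$. If the other contractions identify two of $x,y,z$, then neither resulting graph is simple. Otherwise the two graphs differ by an exchange, so both or neither belong to $\cF$.

Among the remaining choices, we may discard those for the triangle that contract all three edges, or turn the kept edges into a loop or a parallel pair. We may also discard those for the star that contract no edge, since they leave $w$ with degree at most two. Every other choice identifies some of $x,y,z$ and leaves some edges between them. This \emph{outcome} determines both the resulting graph and whether the contracted edges form a forest. Up to symmetry, the outcomes and their total weights are as follows.
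\begin{center}
\begin{tabular}{lcc}
\hline
Outcome & Triangle & Star\\
\hline
no identification, no edge & $1$ & $3$\\
$y=z$, no edge & $1$ & $1$\\
$x=y=z$, no edge & $3$ & $1$\\
no identification, edge $yz$ & $\phi_e$ & $\phi_f+\phi_g$\\
$y=z$, one edge to $x$ & $\phi_f+\phi_g$ & $\phi_e$\\
no identification, edges $xy$ and $xz$ & $\phi_f\phi_g$ & $\phi_f\phi_g$\\
\hline
\end{tabular}
\end{center}
For example, the star gives the edge $yz$ when $e'$ is deleted, one of $f',g'$ is kept and the other is contracted. The columns agree because $\F$ has characteristic two and $\phi_e+\phi_f+\phi_g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicycle}]
Let $\cF=\cF(G)$, and choose a harmonic function $\phi:V(G)\to\F$ with no zero label. All members of $\cF$ have $|E(G)|$ edges, so only the state keeping every edge contributes, and
\[
\langle G,\phi\rangle_{\cF}=\prod_{e\in E(G)}\phi_e\neq0.
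\]
If $H\sim G$, then by Proposition~\ref{prop:bracket} some state of $H$ gives a member of $\cF$. Thus $|E(H)|\geq|E(G)|$, with equality only if $H\in\cF$.
\end{proof}

For example, take a connected simple bipartite graph whose degrees are all even and at least four. It admits no exchange and its edge set is a bicycle, so it is the unique minimal graph in its class.

We turn to Las Vergnas' conjecture. Write the diagonal Tutte polynomial as $T(G;z,z)=\sum_i c_i(z+1)^i$. Following~\cite{NR}, say that $G$ has the \emph{LV property} if $2^{b(G)-i}$ divides $c_i$ for all $i\leq b(G)$. This implies the divisibility conjectured in~\cite{LV}. We use the following two facts from Section~5 of~\cite{NR}.

\begin{lemma}[Noble and Royle]\label{lem:NR}
Suppose that every minor of $G$ with fewer edges than $G$ has the LV property.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.25pt]
\item If \textup{(K3)} or \textup{(K4)} applies to $G$, then $G$ has the LV property.
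\item If $H$ is obtained from $G$ by a \DY{} exchange and $G\setminus\{e,f,g\}$ is connected, then either both or neither of $G$ and $H$ have the LV property.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:LV}
If every minor of $G$ is a knot graph, then $G$ has the LV property.
\end{corollary}

\begin{proof}
Let $\mathcal H$ be the class of graphs all of whose minors are knot graphs. We first check that $\mathcal H$ is closed under exchanges. Let $G\in\mathcal H$ and $H$ differ by an exchange, and let $J$ be a minor of $H$. If the triangle or star survives in $J$ with $x,y,z$ distinct, then $J$ differs by an exchange from a minor of $G$. Otherwise (K1)--(K4) turn what remains of it into one of the outcomes in the table above, possibly with an extra isolated vertex. Every outcome can be obtained from both the triangle and the star. So $J$ is equivalent to a minor of $G$, possibly with an extra isolated vertex, and is a knot graph.

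Now suppose that $G\in\mathcal H$ lacks the LV property, and choose it with as few edges as possible and no isolated vertices. The Tutte polynomial is multiplicative over blocks and $b$ is additive, so $G$ is a single block. It has at least two edges, because $b(G)>0$. If an edge $e$ is not of bicycle type, then every bicycle of $G$ is a bicycle of both $G\setminus e$ and $G/e$. The recurrence $T(G)=T(G\setminus e)+T(G/e)$ then gives $G$ the LV property. So every edge is of bicycle type.

Since $G$ is a knot graph, Theorem~\ref{thm:bicycle} shows that it is not reduced. Take a shortest sequence of exchanges from $G$ to a graph $G'$ admitting one of (K1)--(K4). All graphs in the sequence lie in $\mathcal H$, so their minors with fewer edges have the LV property. By Lemma~\ref{lem:2conn} they are all loopless blocks. Hence $G'$ admits (K3) or (K4), and has the LV property by Lemma~\ref{lem:NR}(a). At each exchange, deleting the centre of the star leaves a connected graph. So Lemma~\ref{lem:NR}(b) carries the LV property back to $G$, a contradiction.
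\end{proof}

\begin{remark}\label{rem:open}
Question~\ref{q:main} has a negative answer for knot graphs if and only if some reduced knot graph has an edge. By Theorem~\ref{thm:bicycle}, such a graph is disconnected or has an edge not of bicycle type. We cannot exclude either possibility. In particular, all the sums $\langle G,\phi\rangle_{\cF}$ vanish when $G$ has an isolated vertex. Theorem~\ref{thm:main} shows that a positive answer for knot graphs would have to use something special to them. We also do not know whether the class $\mathcal H$ above is larger than the class of \DY-reducible graphs.
\end{remark}

\section{Almost all graphs are minimal}\label{sec:random}

A typical graph has few bicycles or none, so Theorem~\ref{thm:bicycle} does not apply to it directly. We prove Theorem~\ref{thm:random} by finding a large subgraph to which it does apply, and restoring the missing edges one at a time. In this section, minors are formed by deleting and contracting edges only.

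Call a knot equivalence class \emph{connected} if all its members are connected. For such a class $\cB$, let
\[
N_{\cB}(G)=|\{e: G\setminus e\in\cB\}|+|\{e:G/e\in\cB\}|,
\]
where $e$ ranges over the edges of $G$ that are not loops.

\begin{lemma}\label{lem:count}
If $\cB$ is a connected class, $G\notin\cB$ and $G\sim H$, then $N_{\cB}(G)\equiv N_{\cB}(H)\pmod 2$.
\end{lemma}

\begin{proof}
We may assume that $H$ is obtained from $G$ by one of (K1)--(K5). Consider first the edges taking part in the move. A loop is not counted. A bridge $e$ contributes nothing, since $G/e\sim G$ and $G\setminus e$ is disconnected. The two edges in (K3) or (K4) contribute equally. In (K5), we have $G\setminus e\cong H/e'$, while applying (K3) to $G/e$ and (K4) to $H\setminus e'$ gives the same graph. So $e$ and $e'$ contribute equally, and likewise for $f$ and $g$.

Let $p$ be any other edge of $G$ that is not a loop. Then the same move shows that $G\setminus p\sim H\setminus p$ and $G/p\sim H/p$, except in three cases.
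\begin{itemize}[itemsep=0.25pt]
\item In (K3), $p$ is parallel to the deleted edges. Then $G/p\sim H/p$ by two uses of (K2).
\item In (K5), $p$ is parallel to an edge of the triangle. In $G/p$ the triangle becomes a loop and a parallel pair, and in $H/p$ the star becomes a parallel pair and one further edge. Both are removed by (K1)--(K3), leaving the same graph.
\item In (K4), $p$ joins the two neighbours of the vertex of degree two. Then $p$ is a loop of $H$, and it contributes nothing in $G$ either: $G\setminus p\sim H$, and (K3) turns $G/p$ into a disconnected graph.\qedhere
\end{itemize}
\end{proof}

For classes $\cA$ and $\cB$, write $\cA\succ\cB$ if $\cB$ is connected, $\cA\neq\cB$, and $N_{\cB}$ is odd on $\cA$. In this case every graph in $\cA$ has a minor in $\cB$ with exactly one edge fewer. In particular, $\cA$ is connected.

\begin{lemma}\label{lem:dense}
A simple $3$-edge-connected graph $J$ of minimum degree at least seven is reduced, and every other member of $\cF(J)$ has more vertices than $J$.
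\end{lemma}

\begin{proof}
Consider the graphs obtained from $J$ by replacing some edge-disjoint triangles by stars. They are simple, and each old vertex has degree at least four. The new vertices lie in no triangles. So an exchange either undoes one of the replacements or makes another, and these graphs form the whole family. If one of them had a bridge, there would be old vertices on both sides of it, and the corresponding cut of $J$ would have at most two edges.
\end{proof}

Part (b) of the next lemma is a form of the well-known asymmetry of random graphs~\cite{ER}.

\begin{lemma}\label{lem:typical}
With probability tending to $1$, a uniformly random simple graph $G$ on $V=\{1,\ldots,n\}$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.25pt]
\item Any two vertices have at least $n/5$ common neighbours.
\item For each permutation $\pi\neq\mathrm{id}$ of $V$, some vertex is incident with at least $n/56$ edges $e$ for which $\pi(e)\notin E(G)$.
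\item For $j=\lceil5\log_2n\rceil$, there are a function $\phi:V\to\F_2^j$ and a set $S\subseteq E(G)$ of maximum degree at most $7j\sqrt n$ such that $\phi$ is harmonic on $G\setminus S$ and the edges of $G$ have distinct non-zero labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Chernoff's inequality.

For (b), suppose that $\pi$ moves exactly $r$ vertices. It then moves at least $r(n-2)/2$ pairs of vertices. Taking alternate pairs along each orbit, we find, for large $n$, at least $rn/7$ pairs $e$ such that all the pairs $e$ and $\pi(e)$ are distinct. For these pairs, the events that $e$ is an edge and $\pi(e)$ is not are independent and have probability $1/4$. The probability that fewer than $rn/56$ of them occur is at most $\exp(-rn/224)$. Each such $e$ meets one of the $r$ moved vertices, and $\sum_{r\geq2}n^r\exp(-rn/224)\to0$. This proves (b).

For (c), choose $\phi$ uniformly at random, independently of $G$. The labels of all pairs of vertices are distinct and non-zero with probability at least $1-n^42^{-j}$. Partition $V$ into sets $V_1,\ldots,V_t$ with sizes between $\sqrt n$ and $3\sqrt n$. For $v\in V_{i+1}$, a given non-zero linear functional vanishes on the labels of all edges from $v$ to $V_i$ with probability $(3/4)^{|V_i|}$. Since $n2^j(3/4)^{\sqrt n}\to0$, we may assume that every such $v$ has $j$ edges to $V_i$ whose labels form a basis of $\F_2^j$. Choose these edges for each $v\notin V_1$, and let $R$ be the set of all chosen edges. Then $|R|\geq j(n-3\sqrt n)$, and $R$ has maximum degree at most $j+3\sqrt n$.

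For an edge $e$, let $\sigma_e\in(\F_2^j)^V$ have entry $\phi_e$ at both ends of $e$ and zero elsewhere. The vectors $\sigma_e$ with $e\in R$ are linearly independent: a non-empty sum of them is non-zero at any vertex that its edges meet in the last set $V_i$ that they meet. The whole space has dimension $jn$. So, by adding at most $3j\sqrt n$ edges to $R$, we obtain a set whose vectors span all $\sigma_e$ with $e\in E(G)$. It has a subset $S$ with $\sum_{e\in S}\sigma_e=\sum_{e\in E(G)}\sigma_e$. This equation says that $\phi$ is harmonic on $G\setminus S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $n$ be large, let $G$, $\phi$ and $S$ be as in Lemma~\ref{lem:typical}, and put $J=G\setminus S$.

Let $J'$ be either $J$ or $J\setminus f$ for an edge $f$ of $J$. Any two vertices of $J'$ have at least $n/6$ common neighbours, so Lemma~\ref{lem:dense} applies to it. A minor of $G$ lying in $\cF(J')$ must therefore be a spanning subgraph isomorphic to $J'$. The edges of $G$ outside $J'$ have maximum degree less than $n/56$, so Lemma~\ref{lem:typical}(b) forces the isomorphism to be the identity. Thus
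\begin{equation}\label{eq:unique}
\text{the only minor of $G$ in $\cF(J')$ is the subgraph $J'$ itself.}
\end{equation}
Every edge of $J$ is of bicycle type, so Theorem~\ref{thm:bicycle} applies to $J$. Hence $[J]$ is connected, and by~\eqref{eq:unique},
\begin{equation}\label{eq:between}
\text{a minor of $G$ having a minor in $[J]$ is $J+X$ for some $X\subseteq S$.}
\end{equation}

\textbf{Claim 1.} \emph{The graph $J$ and the graphs $J+e$ with $e\in S$ are pairwise inequivalent.}

Suppose that $J+X\sim J+e$, where $X\subseteq S-\{e\}$ and $|X|\leq1$. Compose $\phi$ with an $\F_2$-linear map $\F_2^j\to\F$ whose kernel is spanned by the labels of the edges in $X$. The result $\psi$ is harmonic on $J+X$, and gives a non-zero label to every edge of $G$ outside $X$. Let $\psi'$ be the harmonic function on $J+e$ given by Proposition~\ref{prop:bracket}. Using the families of $J$ and $J\setminus f$, together with~\eqref{eq:unique}, we obtain
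\[
\prod_{p\in E(J)}\psi_p=\prod_{p\in E(J)}\psi'_p
\qquad\text{and}\qquad
\prod_{p\in E(J\setminus f)}\psi_p=\prod_{p\in E(J\setminus f)}\psi'_p .
\]
Dividing gives $\psi_f=\psi'_f$ for every edge $f$ of $J$. So $\psi$ and $\psi'$ differ by a constant. The excess of $\psi'$ in $J+e$ at an end of $e$ is then $\psi_e\neq0$, a contradiction.

\textbf{Claim 2.} \emph{If $e\in X\subseteq S$, then $[J+X]\succ[J+(X-\{e\})]$.}

We use induction on $|X|$. Put $\cB=[J+(X-\{e\})]$. By the inductive hypothesis and the connectedness of $[J]$, the class $\cB$ is connected. Also, each graph in $\cB$ has a minor in $[J]$ with $|X|-1$ fewer edges and, for each $f\in X-\{e\}$, a minor in $[J+f]$ with $|X|-2$ fewer edges.

If $J+X\in\cB$, then $J+X$ has a minor in $[J]$ with $|E(J)|+1$ edges. This contradicts~\eqref{eq:between} and Claim~1, so $J+X\notin\cB$.

Suppose that deleting or contracting an edge $f$ of $J+X$ gives a graph in $\cB$. By~\eqref{eq:between}, the operation is a deletion and $f\in X$. If $f\neq e$, then $J+(X-\{f\})$ has a minor in $[J+f]$ with $|E(J)|+1$ edges. In this case $|X|\geq2$, so $[J+f]\succ[J]$ by induction. By~\eqref{eq:between}, that minor is $J+p$ for some $p\in X-\{f\}$, contrary to Claim~1. Hence $N_{\cB}(J+X)=1$, and Claim~2 follows from Lemma~\ref{lem:count}.

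By Claim~2, every graph equivalent to $G=J+S$ has a minor in $[J]$ with $|S|$ fewer edges. Since $J$ is minimal, such a graph has at least $|E(J)|+|S|=|E(G)|$ edges.
\end{proof}

\end{document}
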